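# Short Proofs for Channels with Unreliable Cooperation Links

Claude

*Autonomous unpublished manuscript*

**Abstract.** A code for a network must sometimes be chosen before it is known whether a cooperation link will work. Huleihel and Steinberg determined the capacity region of the physically degraded broadcast channel in this situation. We give a short, self-contained proof of their theorem, cardinality bounds included. The four rate constraints are treated as a single one, which is proved by one use of Markov's inequality in the direct part and one use of the chain rule in the converse. The convex hull turns out to be unnecessary, and one alphabet bound drops from quadratic to linear. The same decoding estimate yields their inner bounds for the multiple access channel with unreliable cribbing, without block-Markov coding, backward decoding or Shannon strategies.

## I. Introduction

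Users in a network can raise their rates by helping one another, but the help cannot always be counted on. A robust code therefore carries two kinds of data: one is delivered in any case, and the other only if the cooperation link works. Steinberg [1], and Huleihel and Steinberg [2], studied such codes for the physically degraded broadcast channel (BC) with conferencing decoders and for the multiple access channel (MAC) with cribbing encoders.

For a reliable link, the BC problem was solved by Dabora and Servetto [3] and by Liang and Veeravalli [4]. The main theorem of [2] gives the capacity region when the link may be absent. Its proof treats five typicality decoding steps and four converse bounds one by one, and refers to textbooks for time sharing and the cardinality bounds. Itzhak and Steinberg [5] extended the theorem to non-degraded channels with degraded message sets, by a longer argument involving the Csiszár sum identity and the extreme points of two regions.

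Our proof starts from the fact that all four constraints have the same form. Each limits the rate of one layer of the code by what one output reveals about that layer, given the earlier layers. We prove this statement once in each direction, using no typical sets and no coding theorem.

The saving lies in the analysis, and the ingredients are not ours. The code is that of [2], built on superposition [6] and on forwarding a bin index [3]. The auxiliary variables are also those of [2] and go back to Gallager [7]. The decoding estimate is the usual one for maximum-likelihood random coding [8], [9]. Giving both outputs to the stronger receiver, and invoking degradedness only at the end, is done for a relay model in [10]. The alphabet reduction is a form of the support lemma [11].

For the MAC, the inner bounds of [2] are proved by the method of Willems and van der Meulen [12]: block-Markov coding, backward decoding and, for causal cribbing, Shannon strategies. Here we change the code. The encoders draw their common letter from a table indexed by the whole cribbed past, so a single block suffices and the cribbing encoder decodes nothing. The closest scheme we know is cooperative binning, due to Kolte, Özgür and Permuter [13]. It also avoids decoding at the cribbing encoder, but retains blocks and backward decoding. Our analysis borrows from tree and convolutional codes the device of sorting wrong paths by the time they leave the correct one [14]. The outer bound for the MAC in [2], and the special case deduced from it, are not revisited.

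Section II fixes notation. Sections III and IV state the results for the BC and the MAC, and Section V contains the proofs.

## II. Notation

Alphabets are finite, logarithms are natural, and rates are nonnegative. We write $[\nu]=\{1,\dots,\nu\}$ and $x^i=(x_1,\dots,x_i)$, with $x^0$ empty. The symbol $\emptyset$ denotes a constant random variable. Subscripts of conditional distributions are dropped when the arguments identify them. A term $o(n)$ may be random, in which case $o(n)/n\to0$ in probability.

## III. The Physically Degraded Broadcast Channel with an Unreliable Conference

Consider a memoryless BC without feedback, with
$$P_{Y_1,Y_2|X}=P_{Y_1|X}P_{Y_2|Y_1}.$$
The messages $M_1,M_2,M_2'$ are independent and uniform on $[\nu_1],[\nu_2],[\nu_2']$. Decoder 1 wants $M_1$. Decoder 2 always wants $M_2$, and also wants $M_2'$ if the link from Decoder 1 is present.

**Definition 1.** An $(n,\nu_1,\nu_2,\nu_2',\nu_{1,2},\epsilon)$ code consists of an encoder $X^n=f(M_1,M_2,M_2')$, a conference map $h:\mathcal Y_1^n\to[\nu_{1,2}]$, and estimates
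$$\hat M_1=g_1(Y_1^n),\qquad \hat M_2=g_2(Y_2^n),\qquad \hat M_2'=g_2'(Y_2^n,h(Y_1^n)),$$
which are all correct with probability at least $1-\epsilon$.

A quadruple $(R_1,R_2,R_2',C_{1,2})$ is *achievable* if, for all $\epsilon,\gamma>0$ and all large $n$, such a code exists in which each message of rate $R$ takes $\lceil e^{n(R-\gamma)}\rceil$ values and $\nu_{1,2}=\lceil e^{n(C_{1,2}+\gamma)}\rceil$. Let $\mathcal C(C_{1,2})$ be the section at $C_{1,2}$ of the closure of the set of achievable quadruples.

Let $\mathcal R(C_{1,2})$ be the convex hull of the triples $(R_1,R_2,R_2')$ that satisfy
$$
\begin{aligned}
R_1&\le I(X;Y_1|U,V),\\
R_2&\le I(U;Y_2),\\
R_2'&\le\min\{I(V;Y_2|U)+C_{1,2},\ I(V;Y_1|U)\}
\end{aligned}\tag{1}
$$
for some distribution $P_{U,V,X}P_{Y_1,Y_2|X}$ with $|\mathcal U|\le|\mathcal X|+3$ and $|\mathcal V|\le(|\mathcal X|+2)(|\mathcal X|+3)$.

**Theorem 1.** *For every physically degraded BC and every $C_{1,2}\ge0$,*
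$$\mathcal C(C_{1,2})=\mathcal R(C_{1,2}).$$
*The region is unchanged if the convex hull is omitted and $|\mathcal V|\le|\mathcal X|+1$ is imposed.*

The proof is in Section V-A. We add two observations.

- The first assertion is [2, Theorem 1]. The second comes out of the proof at no extra cost.
- Degradedness is used once in each direction, and only for single letters. For an arbitrary BC, the converse therefore gives the outer bound (1) with $(Y_1,Y_2)$ in place of $Y_1$.

## IV. The Multiple Access Channel with Unreliable Cribbing

Consider a memoryless MAC $P_{Y|X_1,X_2}$ without feedback, with independent uniform messages $M_1,M_1',M_2,M_2''$. Encoder 2 may be able to observe the input of Encoder 1. Encoder 2 and the decoder know whether this is the case, but Encoder 1 does not.

**Definition 2.** In a code for this channel, Encoder 1 sends $X_1^n=f_1(M_1,M_1')$. If cribbing is absent, Encoder 2 sends $f_2(M_2)$ and the decoder estimates $(M_1,M_2)$. If cribbing is present, the decoder estimates $(M_1,M_1',M_2'')$, and at time $i$ Encoder 2 sends a function of $(M_2'',X_1^{i-1})$ in the *strictly causal* case, or of $(M_2'',X_1^i)$ in the *causal* case. Both error probabilities must be at most $\epsilon$.

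Achievability is defined as in Section III. Let $X_2''$ and $Y''$ denote the second input and the output when cribbing is present. For a distribution
$$P_UP_VP_{X_1|U,V}P_{X_2}P_{X_2''|U,X_1}P_{Y|X_1,X_2}P_{Y''|X_1,X_2''},\tag{2}$$
whose last two factors are both the given channel, consider the constraints
$$R_1\le I(V;Y|X_2),\qquad R_2\le I(X_2;Y|V),\qquad R_1+R_2\le I(V,X_2;Y),\tag{3a}$$
$$R_1'\le H(X_1|U,V),\qquad R_2''\le I(X_2'';Y''|U,V,X_1),\tag{3b}$$
$$R_1'+R_2''\le I(X_1,X_2'';Y''|V),\qquad R_1+R_1'+R_2''\le I(X_1,X_2'';Y'').\tag{3c}$$

**Theorem 2.** *Rates satisfying (3) are achievable with causal cribbing. If $P_{X_2''|U,X_1}=P_{X_2''|U}$, they are achievable with strictly causal cribbing.*

The proof is in Section V-B, and is not needed for Theorem 1.

- Convex combinations are achieved by concatenating codes. Thus the second assertion gives [2, Theorem 2], and the first, with $U=\emptyset$, gives [2, Theorem 3].
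- With $V=\emptyset$ and $R_1=R_2=0$, we obtain a single-block proof of the direct parts for one-sided causal and strictly causal cribbing in [12].

## V. Proofs

Every decoder below selects a candidate of largest score. We call the wrong candidates *rivals*.

**Lemma 1.** *Let $L>0$ be the score of the true candidate, and let $L_a\ge0$ be the scores of the rivals. Let $\mathcal F$ be a collection of random variables that determines $L$, and put*
$$D=\sum_a \mathbb E[L_a/L\mid\mathcal F].$$
*Then the error probability is at most $\mathbb E\min\{1,D\}$. In particular, it vanishes if $D\le e^{-n\gamma+o(n)}$ for some $\gamma>0$.*

*Proof.* An error implies $\sum_aL_a/L\ge1$. Apply Markov's inequality given $\mathcal F$. ∎

### A. Proof of Theorem 1

Order the messages as layers, $(K_1,K_2,K_3)=(M_2,M_2',M_1)$, with rates $(r_1,r_2,r_3)=(R_2,R_2',R_1)$. Put
$$W_0=\emptyset,\qquad W_1=U,\qquad W_2=(U,V),\qquad W_3=(U,V,X).$$
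Then (1) is the single inequality
$$r_j\le I(W_j;O|W_{j-1})+c,\tag{4}$$
required in the four cases
$$(j,O,c)=(1,Y_2,0),\quad(2,Y_2,C_{1,2}),\quad(2,Y_1,0),\quad(3,Y_1,0).\tag{5}$$

***Direct Part.*** A convex combination of triples satisfying (1) again satisfies (1), with larger alphabets. Indeed, let $Q$ select the distribution and replace $U$ by $(Q,U)$. The conditional informations are averaged, and $I(Q,U;Y_2)\ge I(U;Y_2|Q)$. So it suffices to achieve (4) for one arbitrary $P_{U,V,X}$. By degradedness, (4) then holds in the fifth case $(1,Y_1,0)$ as well.

*Codebook and encoding.* Start from the constant word $\mathbf w_0$. For $j=1,2,3$ and each value $k^j$ of $K^j$, draw $\mathbf w_j(k^j)$ by passing $\mathbf w_{j-1}(k^{j-1})$ through an independent copy of the memoryless channel $P_{W_j|W_{j-1}}$. The encoder sends the $X$-component of $\mathbf w_3(K^3)$.

*Decoding.* Step $(j,O)$ takes earlier estimates $k^{j-1}$ and returns the candidate $k$ that maximizes
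$$\prod_{i=1}^n P_{O|W_j}\big(O_i\mid w_{j,i}(k^{j-1},k)\big).$$
Decoder 1 runs steps $(1,Y_1),(2,Y_1),(3,Y_1)$, and its conference message is its estimate of $K_2$ modulo $\nu_{1,2}$. Decoder 2 runs step $(1,Y_2)$. If the link is present, it then runs step $(2,Y_2)$ over the candidates with the received residue.

*Error analysis.* The first step to fail has correct inputs. It is therefore enough to analyze a step that is handed the true $K^{j-1}$ and, in case $(2,Y_2)$, the true residue. Such a step has at most $e^{n(r_j-c-\gamma)}$ rivals, since a residue class contains at most $(\nu_2'-1)/\nu_{1,2}$ of them.

Let $\mathcal F$ consist of the messages, the three true words and the outputs. The true letters and outputs are i.i.d. over time with distribution $P_{U,V,X}P_{Y_1,Y_2|X}$. Given $\mathcal F$, a rival's word is a fresh draw from the true word of layer $j-1$, so its mean score is $\prod_iP(O_i|W_{j-1,i})$. By the law of large numbers and (4),
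$$D\le e^{n(r_j-c-\gamma)}\prod_{i=1}^n\frac{P(O_i|W_{j-1,i})}{P(O_i|W_{j,i})}\le e^{-n\gamma+o(n)}.$$
By Lemma 1, the error probability averaged over codebooks vanishes. Hence a good codebook exists for all large $n$, and $\mathcal R(C_{1,2})\subseteq\mathcal C(C_{1,2})$.

***Converse Part.*** Take an achievable quadruple and a corresponding code with parameters $n,\gamma$ and $\epsilon<1$. Put $Z=(Y_1,Y_2)$, and for now read $Z$ for $Y_1$ in (5). Let $T$ be uniform on $[n]$ and independent of everything else, and define
$$U=(T,K_1,Y_2^{T-1}),\qquad V=(T,K_1,K_2,Z^{T-1}),\qquad X=X_T.$$
Since the channel is memoryless, $Z_T$ given $(V,K_3)$ is the channel output for the input $X$. In particular, $(U,V,X,Z_T)$ has a distribution of the required form.

Fix a case in (5) and let $A=(T,K^{j-1},O^{T-1})$. By the chain rule,
$$
\begin{aligned}
\tfrac1n I(K_j;O^n|K^{j-1})&=H(O_T|A)-H(O_T|A,K_j)\\
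&\le H(O_T|W_{j-1})-H(O_T|W_j)=I(W_j;O_T|W_{j-1}).
\end{aligned}\tag{6}
$$
For the first entropy, $A$ determines $W_{j-1}$. For the second, $W_j$ determines $(A,K_j)$ when $j\le2$, and for $j=3$ both entropies equal $H(Z_T|X)$.

In the second case of (5), $K_j$ is decoded from $O^n$ and the conference message, whose entropy is at most $n(c+\gamma)+\log2$. In the other cases it is decoded from $O^n$ alone; note that all three estimates are functions of $Z^n$. Thus Fano's inequality gives
$$H(K_j|O^n)\le n(c+\gamma)+\log4+\epsilon H(K_j).$$
The messages are independent, so $H(K_j)\le I(K_j;O^n|K^{j-1})+H(K_j|O^n)$. Together with (6), this yields
$$(1-\epsilon)(r_j-\gamma)\le I(W_j;O_T|W_{j-1})+c+\gamma+\frac{\log4}{n}.\tag{7}$$
By degradedness, $(U,V,X)-Y_{1,T}-Y_{2,T}$ is a Markov chain. We may therefore replace $Z_T$ by $Y_{1,T}$ in (7).

*Cardinalities.* We shrink the alphabets without decreasing any of the four informations. On a nonempty bounded polytope $\{p\ge0:Bp=b\}$ defined by $d$ equations, a linear function is maximized at a vertex, and a vertex has at most $d$ nonzero coordinates. We use this fact twice.

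1. Keep $P_{V,X|U}$ and vary $P_U$. Hold fixed $P_X$, which takes $|\mathcal X|$ equations and implies normalization. Also hold fixed the three conditional informations in (1), which are linear in $P_U$. Maximize $I(U;Y_2)=H(Y_2)-H(Y_2|U)$, which is linear once $P_X$ is fixed. At most $|\mathcal X|+3$ values of $U$ remain.
2. For each remaining $u$, keep $P_{X|V,U=u}$ and vary $P_{V|U=u}$. Hold $P_{X|U=u}$ and $I(X;Y_1|V,U=u)$ fixed, and maximize $I(V;Y_2|U=u)$, which is again linear. At most $|\mathcal X|+1$ values of $V$ remain. We rename them separately for each $u$, as $V$ appears only together with $U$. Since $P_{U,X}$ is unchanged, so are $I(U;Y_2)$ and $I(V;Y_1|U)=I(X;Y_1|U)-I(X;Y_1|U,V)$.

Now (7) holds for a distribution in a fixed compact set, on which the informations are continuous. Let $\epsilon,\gamma\to0$ and $n\to\infty$ along a subsequence on which the distributions converge. The limit satisfies (4), with $|\mathcal U|\le|\mathcal X|+3$ and $|\mathcal V|\le|\mathcal X|+1$. The same compactness argument covers limits of achievable quadruples.

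So every point of $\mathcal C(C_{1,2})$ satisfies (1) with these alphabets, and in particular lies in $\mathcal R(C_{1,2})$. With the direct part, this proves both assertions. ∎

### B. Proof of Theorem 2

*Codebook construction.* Call the strings $s\in\mathcal X_1^{i-1}$, $1\le i\le n$, *nodes*. Each draw below uses its own independent randomness.

1. Draw $v_i(m_1)\sim P_V$ and $x_{2,i}(m_2)\sim P_{X_2}$ for all $i,m_1,m_2$. Draw $u(s)\sim P_U$ for every node $s$.
2. For each $(m_1,m_1')$, grow the word $\mathbf x_1(m_1,m_1')$ from left to right. If its first $i-1$ letters form the node $s$, draw the next from $P_{X_1|U,V}(\cdot|u(s),v_i(m_1))$.
3. For each $m_2''$, node $s$ and $x\in\mathcal X_1$, draw $x_2''(m_2'',s,x)\sim P_{X_2''|U,X_1}(\cdot|u(s),x)$. In the strictly causal case, use one draw for all $x$.

*Encoding.* Encoder 1 sends $\mathbf x_1(M_1,M_1')$. At time $i$, Encoder 2 sends $x_{2,i}(M_2)$ if cribbing is absent, and $x_2''(M_2'',X_1^{i-1},X_{1,i})$ if it is present.

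*Decoding.* Without cribbing, the score of $(m_1,m_2)$ is $\prod_iP_{Y|V,X_2}(Y_i|v_i(m_1),x_{2,i}(m_2))$. With cribbing, each triple $(m_1,m_1',m_2'')$ determines both input words, and its score is their likelihood.

*Error analysis.* Fix the true messages. A word never visits a node twice, so the true letters $(U_i,V_i,X_{1,i},X_{2,i},X_{2,i}'',Y_i,Y_i'')$ are i.i.d. with distribution (2). Let $\mathcal F$ consist of these letters. They are generated by reading, one at a time, only the draws along the true path. Given $\mathcal F$, the randomness of all other draws thus remains independent and keeps its distribution.

**1) Cribbing is absent.** Put $S=X_2$, $V$ or $\emptyset$ according as a rival is wrong in $m_1$ only, in $m_2$ only, or in both. Its mean score is $\prod_iP(Y_i|S_i)$. By (3a), there are at most $e^{n(I(V,X_2;Y|S)-\gamma)}$ rivals of each kind. The law of large numbers gives $D\le e^{-n\gamma+o(n)}$.

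**2) Cribbing is present.** For $S=V$ or $\emptyset$, define
$$a_i=P(X_{1,i}|U_i,S_i),\qquad b_i=\frac{P(Y_i''|S_i)}{P(Y_i''|X_{1,i},X_{2,i}'')},\qquad c_i=\frac{P(Y_i''|U_i,X_{1,i})}{P(Y_i''|X_{1,i},X_{2,i}'')}.$$
By (2) and (3b), $\mathbb E\log c_i=-I(X_2'';Y''|U,V,X_1)\le-R_2''$. Hence the rivals that are wrong only in $m_2''$ contribute at most $e^{n(R_2''-\gamma)}\prod_ic_i\le e^{-n\gamma+o(n)}$ to $D$.

Now consider a wrong pair $(m_1,m_1')$. Put $(S,r)=(V,R_1')$ if $m_1$ is correct, and $(S,r)=(\emptyset,R_1+R_1')$ otherwise. There are at most $2e^{n(r-\gamma)}$ pairs of each kind, and
$$\mathbb E\log a_i=-H(X_1|U,S)\le-r,\qquad \mathbb E\log b_i=-I(X_1,X_2'';Y''|S)\le-r-R_2''.\tag{8}$$
These are (3b) and (3c), except for the first inequality with $S=\emptyset$. That one follows by adding $R_1'\le H(X_1|U,V)$ to
$$R_1\le I(V;Y|X_2)\le I(V;X_1)\le I(V;X_1|U),$$
where we used data processing, the independence of $X_2$ and $(V,X_1)$, and the independence of $U$ and $V$.

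Let $t\in\{0,\dots,n\}$ be the length of the longest common prefix of the pair's word and the true word. For any choice of $m_2''$, the ratio $L_a/L$ is a product of one factor per time instant.

- At a time $i\le t$, the rival is at the true node and reproduces the true letter, which happens with probability $a_i$. Its factor is then $1$ if $m_2''$ is correct, and has mean $c_i$ otherwise.
- At time $t+1$, its factor is at most $\kappa$, the reciprocal of the smallest positive transition probability of the channel.
- At a time $i>t+1$, it is at a node that the true word never visits. Its letters there are fresh draws given $S_i$, so its factor has mean $b_i$.

Take conditional expectations from time $n$ back to time $1$, and sum over $t$ and over the $\nu_2''\le2e^{nR_2''}$ values of $m_2''$. The pair contributes to $D$ at most
$$\kappa\sum_{t=0}^n\Big(\prod_{i\le t}a_i\Big)\Big(1+\nu_2''\prod_{i\le t}c_i\Big)\Big(\prod_{i>t+1}b_i\Big).\tag{9}$$
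By the strong law of large numbers, the partial sums of $\log a_i$, $\log b_i$ and $\log c_i$ are within $o(n)$ of their means, uniformly in $t\le n$. Using (8), the three brackets in (9) are therefore at most
$$e^{-tr+o(n)},\qquad e^{(n-t)R_2''+o(n)},\qquad e^{-(n-t)(r+R_2'')+o(n)}.$$
Their product is $e^{-nr+o(n)}$ for every $t$. Summing over the pairs gives $D\le e^{-n\gamma+o(n)}$.

By Lemma 1, the sum of the two error probabilities, averaged over codebooks, vanishes. Hence one codebook serves both cases. ∎
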